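# A short proof and a bijective proof of the tableau formula for the generalized Dumont–Foata polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Josuat-Vergès proved that the six-variable Dumont–Foata polynomials count staircase alternative tableaux by six statistics. We replace his six-case argument by a short factorization. The same idea gives a direct bijection from these tableaux to Dumont's escaliers that preserves all six statistics. This is a second proof, and it answers a question of Josuat-Vergès. We also derive the continued fraction without the matrix Ansatz.

## 1. Introduction

### The theorem

For a polynomial $P$ in $x,y,z,\bar x,\bar y,\bar z$, let $P^+$ be the result of substituting $x+1$ for $x$ and $\bar x+1$ for $\bar x$. The *generalized Dumont–Foata polynomials* are defined by $\Gamma_1=1$ and

$$
\Gamma_{n+1}=(x+\bar z)(y+\bar x)\,\Gamma_n^+ +\big(x(\bar y-y)+\bar x(z-\bar z)-x\bar x\big)\,\Gamma_n. \tag{1}
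$$

The *staircase* of size $n$ has left-justified rows of lengths $n,n-1,\dots,1$, from bottom to top. We number its rows **from bottom to top** and its columns **from right to left**. The $k$th *corner* is the top cell of column $k$, which is also the rightmost cell of row $k$. Deleting the leftmost column leaves the staircase of size $n-1$.

An *alternative tableau* is a partial filling of the cells with arrows $\leftarrow$ and $\downarrow$ such that every $\leftarrow$ is the leftmost arrow of its row and every $\downarrow$ is the lowest arrow of its column. A row is *free* if it has no $\leftarrow$, and a column is *free* if it has no $\downarrow$. A row or column is *empty* if it has no arrow.

Let $\mathcal T_n$ be the set of alternative tableaux on the staircase of size $n$. The weight $w(T)$ is the product of the following factors:

- $x$ for each empty row, and $\bar x$ for each free non-empty row;
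- $\bar y$ for each empty column, and $y$ for each free non-empty column;
- $z$ for each corner containing $\downarrow$, and $\bar z$ for each corner containing $\leftarrow$.

**Theorem 1** (Josuat-Vergès [7, Theorem 3.2]). *For every $n\ge0$,*
$$\Gamma_{n+1}=\sum_{T\in\mathcal T_n}w(T).$$

### Previous work

Dumont [2] introduced $\Gamma_n$ as a generating function of *escaliers*, extending the three-variable polynomials of Dumont and Foata [3]. Randrianarivony [8] and Zeng [10] proved the recurrence (1) and a continued fraction conjectured by Dumont. Gessel and Zeng [5] relate both to the continuous dual Hahn polynomials.

Alternative tableaux are due to Viennot [9]. The three-variable case of Theorem 1 was obtained with the matrix Ansatz by Corteel, Josuat-Vergès and Williams [1].

The only proof of the full theorem that I know is the one in [7]. It splits the tableaux into six classes, according to the type of the leftmost column and the content of its corner. It counts four classes directly, counts the other two through auxiliary arrow-changing bijections, and adds the six results. The same paper asks for a direct bijection between tableaux and escaliers preserving the six statistics [7, Remark 5.8]. I know of no earlier answer.

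### What is new

We change the bookkeeping. **An arrow added to a free row, whichever way it points, cancels the factor that the row had. A $\downarrow$ then brings a fresh factor $\bar x$ of its own.** With this convention, the positions and the directions of the new arrows contribute independently to the weight. We use this in two ways.

1. Section 2 is a complete proof of Theorem 1. As in [7], it adds one column at a time and reads $P\mapsto P^+$ as a choice of free rows. The six classes and the auxiliary bijections are no longer needed: one product counts all columns having an arrow below the corner.
2. Section 3 records where each factor is cancelled. This record is exactly an escalier, which gives the bijection requested in [7]. With Dumont's original definition of $\Gamma_n$, it proves Theorem 1 with no calculation.

The two proofs are independent of each other and use no outside result. Section 4 derives the continued fraction, the other main result treated in [7].

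## 2. The short proof

Collecting terms, (1) says that $\Gamma_{n+1}=L\Gamma_n$, where

$$
LP=(x\bar y+y\bar z+z\bar x)\,P+(x+\bar z)(y+\bar x)\,(P^+-P). \tag{2}
$$

**Proof of Theorem 1.** Both sides equal $1$ for $n=0$. Fix $T\in\mathcal T_{n-1}$, of weight $w$. Since $L$ is additive, it suffices to show that the tableaux in $\mathcal T_n$ obtained by adding a column on the left of $T$ have total weight $Lw$.

The rows of $T$ that receive an arrow form an arbitrary set $S$ of free rows. Let $w_S$ be $w$ with the factors of these rows cancelled. All other factors of $T$ are unaffected by the new column. Each factor $x$ or $\bar x$ of $w$ is either kept or replaced by $1$, so $\sum_S w_S=w^+$.

If $S=\varnothing$, the new corner is empty, $\leftarrow$ or $\downarrow$. This multiplies $w$ by $x\bar y$, $y\bar z$ or $z\bar x$, respectively.

If $S\ne\varnothing$, the lowest new arrow lies below the corner, and every arrow above it must be a $\leftarrow$. Two independent choices remain, and they supply all the new factors:

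- the corner is empty ($x$, for its empty row) or contains $\leftarrow$ ($\bar z$);
- the lowest arrow is $\leftarrow$ ($y$, for its free column) or $\downarrow$ ($\bar x$, for its free row).

The total weight is therefore

$$
(x\bar y+y\bar z+z\bar x)\,w+(x+\bar z)(y+\bar x)\sum_{S\neq\varnothing}w_S=Lw. \qquad\blacksquare
$$

## 3. The bijective proof

Let $\mathcal E_n$ be the set of sequences $(S_1,\dots,S_n)$ of pairwise disjoint non-empty sets with $S_k\subseteq\{1,\dots,2k\}$. An element of $\{1,\dots,2n\}$ is *unused* if it lies in no $S_k$.

These sequences are Dumont's escaliers of size $n+1$ with the redundant longest row omitted, as in [7, Definition 5.2]. The set $S_k$ lists the positions of the crosses in the row of length $2k$. Dumont's weight is the product of the factors specified by the first two columns of the following table.

| Factor | One for each | Counterpart in the tableau |
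|---|---|---|
| $x$ | unused odd number | empty row |
| $\bar x$ | unused even number | free non-empty row |
| $\bar y$ | $k$ with $S_k=\{2k\}$ | column $k$ is empty |
| $y$ | $k$ with $S_k\supsetneq\{2k\}$ | column $k$ is free and non-empty |
| $z$ | $k$ with $S_k=\{2k-1\}$ | corner $k$ contains $\downarrow$ |
| $\bar z$ | $k$ with $S_k\supsetneq\{2k-1\}$ | corner $k$ contains $\leftarrow$ |

**The map.** Let $T\in\mathcal T_n$. Write the label $2k-1$ just to the right of row $k$. Write the label $2k$ on the $\downarrow$ of column $k$, if there is one. Slide each label to the left until it reaches the next arrow or leaves the tableau. Let $S_k$ consist of the labels that stop in column $k$, together with $2k$ if column $k$ has no $\downarrow$. Put $\Phi(T)=(S_1,\dots,S_n)$.

For example, the tableau

```
column   4  3  2  1
row 4    .
row 3    .  ←
row 2    ←  .  ↓
row 1    .  ↓  .  .
```

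is sent to $(\{2\},\{3\},\{1,5\},\{4,8\})$. The labels $6$ and $7$ leave the tableau. Both objects have weight $xyz\bar x\bar y\bar z$.

**Theorem 2.** *The map $\Phi$ is a bijection from $\mathcal T_n$ to $\mathcal E_n$, and it matches the six statistics as in the table.*

**Proof.** *Statistics.* The unused numbers are the labels that leave the tableau. A row is free exactly when it is empty or its leftmost arrow is a $\downarrow$. So exactly one label leaves through each free row, and none leaves through any other row. That label is odd if the row is empty and even otherwise.

Column $k$ is free exactly when $2k\in S_k$. In that case it is empty exactly when $S_k$ has no other element, because every arrow stops one label: that of the nearest arrow to its right (necessarily a $\downarrow$), or that of its row if there is no such arrow.

Corner $k$ contains an arrow exactly when $2k-1\in S_k$. This arrow is a $\downarrow$ exactly when column $k$ has no other arrow and is not free, that is, when $S_k$ has no other element.

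*Bijectivity.* We use induction on $n$, the case $n=0$ being trivial. Fix $T\in\mathcal T_{n-1}$, let $U$ be its set of unused numbers, and add a column on the left. This does not change $S_1,\dots,S_{n-1}$.

The new cells that may hold an arrow are the corner and the cells in the free rows of $T$. They are reached by the labels in $U\cup\{2n-1\}$, one label for each cell. A filling of the column is determined by the set $A$ of labels that it stops and by whether it has a $\downarrow$, since a $\downarrow$ can only be the lowest arrow.

Without a $\downarrow$, the set $A$ is arbitrary and $S_n=A\cup\{2n\}$. With a $\downarrow$, the set $A$ is arbitrary but non-empty, and $S_n=A$. Thus $S_n$ runs exactly once through the non-empty subsets of $U\cup\{2n-1,2n\}$. These are precisely the ways to extend $\Phi(T)$ to an element of $\mathcal E_n$. $\blacksquare$

The inverse is equally direct. For $k=1,\dots,n$ in turn, put a $\leftarrow$ in column $k$ in the row of each label of $S_k\setminus\{2k\}$. If $2k\notin S_k$, turn the lowest of these arrows into a $\downarrow$ and label it $2k$.

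**Second proof of Theorem 1.** With Dumont's definition of $\Gamma_{n+1}$ as the total weight of $\mathcal E_n$, Theorem 2 leaves nothing to prove. To reach definition (1), we sum over the last set $S_n$, which is the decomposition used in [8, 10].

Fix an element of $\mathcal E_{n-1}$ with weight $w$ and unused set $U$. Decide independently whether each element of $U\cup\{2n-1,2n\}$ goes into $S_n$. The number $2n-1$ gives $x+\bar z$, the number $2n$ gives $\bar x+y$, and the choices in $U$ turn $w$ into $w^+$.

The product $(x+\bar z)(y+\bar x)w^+$ weights every subset correctly except $\{2n\}$, $\{2n-1\}$ and the forbidden set $\varnothing$. The corrections for these are, respectively,

$$x(\bar y-y)\,w,\qquad \bar x(z-\bar z)\,w,\qquad -x\bar x\,w.$$

Summing over $\mathcal E_{n-1}$ gives (1), term by term. $\blacksquare$

## 4. The continued fraction

In [7], the next result is deduced from Theorem 1 using the matrix Ansatz, extended tableaux and a further bijection. It follows directly from (2), because that operator becomes tridiagonal on falling factorials. The resulting array of coefficients is, up to normalization, a Stieltjes tableau, the tool of Randrianarivony's proof [8], so I claim only brevity for this derivation.

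**Theorem 3** (Randrianarivony [8], Zeng [10]). *Put $\alpha=x+\bar z$, $\beta=y+\bar x$, $\gamma=z+\bar y$, and*

$$
\begin{aligned}
b_k&=(x+k)(\bar y+k)+(y+k)(\bar z+k)+(z+k)(\bar x+k)-k(k+1),\\
\lambda_k&=k(\alpha+k-1)(\beta+k-1)(\gamma+k-1).
\end{aligned}
$$

*Then*

$$
\sum_{n\ge0}\Gamma_{n+1}t^n=\cfrac{1}{1-b_0t-\cfrac{\lambda_1t^2}{1-b_1t-\cfrac{\lambda_2t^2}{\ddots}}}.
$$

**Proof.** Let $g_n(s)=\Gamma_{n+1}(x+s,y,z,\bar x+s,\bar y,\bar z)$. By (2), $g_n=\Lambda^n1$, where

$$
(\Lambda g)(s)=(b_0+\gamma s)\,g(s)+(\alpha+s)(\beta+s)\big(g(s+1)-g(s)\big).
$$

The operator $\Lambda$ is linear over the ring of polynomials in the six variables. The falling factorials $p_k=s(s-1)\cdots(s-k+1)$, with $p_0=1$ and $p_{-1}=0$, satisfy

$$p_k(s+1)-p_k(s)=kp_{k-1},\qquad (c+s)p_k=p_{k+1}+(c+k)p_k.$$

Since $b_k=b_0+k(\alpha+\beta+\gamma+2k-1)$, these rules give

$$
\Lambda p_k=(\gamma+k)\,p_{k+1}+b_k\,p_k+k(\alpha+k-1)(\beta+k-1)\,p_{k-1}. \tag{3}
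$$

As $p_k(0)=0$ for $k\geq1$, the polynomial $\Gamma_{n+1}=g_n(0)$ is the coefficient of $p_0$ in $\Lambda^np_0$. By (3), this is the total weight of the Motzkin paths of length $n$. A level step at height $k$ has weight $b_k$, and a rise to height $k$ together with its matching fall has weight $\lambda_k$.

We finish with Flajolet's argument [4]. Let $F_k$ be the generating function of the paths that start and end at height $k$ and never go below it. Cutting such a path at its returns to height $k$ gives

$$F_k=\frac{1}{1-b_kt-\lambda_{k+1}t^2F_{k+1}}.$$

Iterating from $k=0$ proves the formula. $\blacksquare$
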